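\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,esint,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dx}{\,dx}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title[Green potential estimates]{Green potential estimates for local and\\
mixed local-nonlocal problems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

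\begin{abstract}
We study the Dirichlet problem for $-\Delta_pu=\mu$ and for
$-\Delta_pu+(-\Delta_p)^su=\mu$ in a bounded $C^2$ domain, where $\mu$ may have infinite
mass. Let $d$ be the distance to the boundary. For $p>2$ and $n\le p+1$ we prove that
\[
|Du(x)|^{p-1}\le c\int_\Omega\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}\frac{d|\mu|(y)}{|x-y|^{n-1}}\,,
\]
which is the bound given by the Green function of the Laplacian. In particular, the problem
is solvable whenever $d$ is $|\mu|$-integrable. The $L^\infty$ form of the estimate holds in
every dimension for $p>2-1/n$. It yields a criterion for Lipschitz continuity up to the
boundary that does not depend on $p$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns gradient estimates up to the boundary for problems modelled on
\begin{equation}\label{model}
-\Delta_pu=\mu\qquad\text{and}\qquad-\Delta_pu+(-\Delta_p)^su=\mu
\qquad\text{in }\Omega\,,
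\end{equation}
with $u=0$ outside $\Omega$. In the interior, $|Du|^{p-1}$ is known to obey the same
potential estimate as the gradient of a solution to the Poisson equation. We ask whether this
remains true at the boundary, where the linear estimate is much stronger than the interior
one. The results are new for both equations in \eqref{model}.

\subsection{Mixed local-nonlocal operators}
The De Giorgi--Nash--Moser theory for the mixed equation is due to Garain and Kinnunen
\cite{GK}. H\"older continuity of the gradient was proved by De Filippis and Mingione
\cite{DFM} in the interior, and by Antonini and Cozzi \cite{AC} up to the boundary. Finite
measure data were treated by Byun and Song \cite{BS}. Our starting point is the work of
Chlebicka, Song, Youn and Zatorska-Goldstein \cite{CSYZ}, which bounds $Du$ at interior
points by a Riesz potential, an average and a tail. The purely nonlocal problem, left open
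there, has since been studied in \cite{GJS,LOS,LZ,Riesz}.

\subsection{Nonlinear potential theory}
Duzaar and Mingione \cite{DM} for $2-1/n<p\le2$, and Kuusi and Mingione \cite{KM} for
$p\ge2$, showed that solutions to $-\Delta_pu=\mu$ satisfy
\begin{equation}\label{KM}
|Du(x)|^{p-1}\lesssim\int_{B_r(x)}\frac{d|\mu|(y)}{|x-y|^{n-1}}
+\Big(\fint_{B_r(x)}|Du|\,dy\Big)^{p-1}.
\end{equation}
Global pointwise estimates appear in \cite{NP,DZ}, and global Lipschitz bounds for data in
$L^{n,1}$ in \cite{CM}. In these results the mass near $\partial\Omega$ counts as much as the
mass in the interior. For data in divergence form, the pointwise estimates of \cite{BCDKS}
involve $L^{p'}$-averages of the datum.

For $p=2$ the mass near the boundary counts much less. Put
$d(x)=\operatorname{dist}(x,\partial\Omega)$ and
\begin{equation}\label{defG}
\cG\mu(x)=\int_\Omega\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}\frac{d|\mu|(y)}{|x-y|^{n-1}}\,,
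\qquad
\cP\mu(x)=\int_\Omega\frac{d(y)}{(|x-y|+d(x))^{n}}\,d|\mu|(y)\,.
\end{equation}
The classical bounds for the Green function \cite{GW} give $|Du|\lesssim\cG\mu$. We have
\begin{equation}\label{split}
\cG\mu(x)\approx\int_{B_{d(x)/2}(x)}\frac{d|\mu|(y)}{|x-y|^{n-1}}+\cP\mu(x)
\gtrsim\int_\Omega d\,d|\mu|\,.
\end{equation}
Thus $\cG\mu$ consists of the Riesz potential in \eqref{KM} and of a boundary part, whose
kernel is of Poisson type. The factor $d(y)$ underlies the linear theory of very weak
solutions, in which the data only satisfy $\int_\Omega d\,d|\mu|<\infty$; see \cite{MV,DR}.
For $p\neq2$, solvability with measures of infinite mass was posed as a problem by
Bidaut-V\'eron \cite[Problem~2]{BV}. Hara \cite{Hara} gave sufficient conditions in terms of
trace inequalities and capacities. We are not aware of an earlier pointwise gradient estimate
for $p\ne2$ that contains the factor $d(y)$.

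\subsection{Assumptions and results}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded $C^2$ domain, let $s\in(0,1)$ and
$p>2-1/n$. We consider
\begin{equation}\label{main}
-\Delta_pu+\mathcal Lu=\mu\quad\text{in }\Omega\,,\qquad
u=0\quad\text{in }\rn\setminus\Omega\,,
\end{equation}
where $\mu$ is a locally finite signed measure on $\Omega$ and $\mathcal L$ is the operator
associated with the form
\[
\cE(u,\varphi)=\int_{\rn}\int_{\rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))
K(x,y)\,dx\,dy\,.
\]
The kernel is measurable and symmetric, and
\[
\text{either}\quad K\equiv0\,,\qquad\text{or}\quad
0<\nu_K\le|x-y|^{n+sp}K(x,y)\le L_K\,.
\]
Solutions are understood in the distributional sense of Section~\ref{sec:sol}. Constants
denoted by $c$ depend only on $\mathtt{data}=(n,p,s,\nu_K,L_K,\Omega)$, unless other
arguments are displayed.

\begin{theo}\label{thm1}
Let $p>2$ and $n\le p+1$. If $\int_\Omega d\,d|\mu|<\infty$, then \eqref{main} has a solution
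$u\in W^{1,p-1}_0(\Omega)$, obtained as a limit of approximations, such that
\begin{equation}\label{point}
|Du(x)|^{p-1}\le c\,\cG\mu(x)\qquad\text{for a.e. }x\in\Omega
\end{equation}
and
\begin{equation}\label{L1}
\int_\Omega|Du|^{p-1}\dx\le c\int_\Omega d\,d|\mu|\,.
\end{equation}
If $\mu\in L^\infty(\Omega)$, these estimates hold for the weak solution, and \eqref{point}
holds at every point.
\end{theo}

The theorem covers all $p>2$ in dimensions two and three. In this range it answers the
existence question of \cite{BV} for the class of data used in the linear theory. Estimate
\eqref{L1} is a nonlinear effect: for $p=2$ it fails by a logarithm when $\mu$ is a Dirac
mass approaching the boundary. Estimate \eqref{point} is false for $p<2$; see
Remark~\ref{rem:sing}. We have not been able to prove it for $n>p+1$, and we know no
counterexample there. Its $L^\infty$ form holds without either restriction and has a
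converse.

\begin{theo}\label{thm2}
Let $n\ge2$ and $p>2-1/n$.
\begin{enumerate}[(i)]
\item If $\cG\mu$ is bounded in $\Omega$, then \eqref{main} has a Lipschitz solution, and
$\|Du\|_{L^\infty(\Omega)}^{p-1}\le c\sup_\Omega\cG\mu$.
\item Let $\mu\ge0$ and let $u$ be a solution with $|Du|\le\lambda$ and
$u\ge\kappa\lambda d$ in $\Omega$, where $\kappa,\lambda>0$. Then
$\sup_\Omega\cP\mu\le c(\kappa)\lambda^{p-1}$.
\end{enumerate}
\end{theo}

\subsection{Consequences for gradient regularity}
Suppose that the interior criterion coming from \eqref{KM} holds uniformly. Then a single
linear condition decides whether the gradient stays bounded up to the boundary.

\begin{coro}\label{cor1}
Let $K\equiv0$, $p>2-1/n$ and $\mu\ge0$. Assume that
$\sup_{x\in\Omega}\int_{B_{d(x)/2}(x)}|x-y|^{1-n}\,d\mu(y)<\infty$, as is the case if
$\mu\le C/d$. Then \eqref{main} has a Lipschitz solution if and only if $\cP\mu$ is bounded.
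In particular, this property of $\mu$ is independent of $p$.
\end{coro}

By \eqref{point}, mapping properties of the linear operator $\cG$ pass to $|Du|^{p-1}$. We
record one.

\begin{coro}\label{cor2}
The solution in Theorem~\ref{thm1} satisfies
$\big\||Du|^{p-1}\big\|_{L^{(n+1)/n,\infty}(\Omega,\,d\,dx)}\le c\int_\Omega d\,d|\mu|$.
\end{coro}

\subsection{Strategy and novelty}
Consider the half-space. For $p=2$ one tests with $x_n$ and uses that $\partial_nu$ is a
derivative. The flux $|Du|^{p-2}\partial_nu$ is not a derivative, and Wolff's examples
\cite{Wolff} show that the resulting error can accumulate over many scales. Our basic
observation is that, for $u>0$, $q=p-1$ and $\zeta=x_nDu/u$,
\begin{equation}\label{idea}
|Du|^{p-2}\partial_nu=\partial_n\big(x_n^{1-q}u^q\big)
+\Big(\frac u{x_n}\Big)^q\big(|\zeta|^{q-1}\zeta_n-q\zeta_n+q-1\big)\,.
\end{equation}
If $p>2$, the last term is nonnegative for $|\zeta|\le1+2/q$. Positive $p$-harmonic
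functions in the half-space satisfy this bound on $\zeta$ when $n\le p+1$. For solutions to
\eqref{main} a slightly weaker bound holds outside a set whose contribution is linear in
$\mu$. This step is the only source of the restriction on $n$.

To sum over scales we use one test function and no excess decay iteration. It is the product
of a regularized Poisson kernel for the linearized operator and a large truncated power of
$u/d$. Below the truncation level the power absorbs the nonlinear error, which already gives
Theorem~\ref{thm2}. Above that level we use the sign in \eqref{idea}.

Passing to the quotient $u/d$ is a ground state substitution, in the spirit of Picone's
identity \cite{AH}. The bound on $\zeta$ adapts the method of Cheng and Yau \cite{CY}; see
\cite{SW} for sharp bounds of this type for $p$-harmonic functions on manifolds. All interior
estimates are taken from the literature.

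\subsection{Organization}
Section~\ref{sec:prelim} collects the interior theory. Section~\ref{sec:id} contains the
weighted identity, and Section~\ref{sec:half} the bound on $\zeta$. The main results are
proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\lesssim$ and $\approx$ for inequalities with constants depending on
$\mathtt{data}$. We put
\[
q=p-1\,,\qquad q_0=\max\{q,1\}\,,\qquad A(\xi)=|\xi|^{q-1}\xi\,,\qquad
\Omega_\delta=\{x\in\Omega:d(x)<\delta\}\,.
\]
Fix $\delta_0\in(0,1)$ and $t\in C^2(\overline\Omega)$ such that $t=d$ in
$\Omega_{\delta_0}$ and $t\approx d$ in $\Omega$. We extend $t$ by zero. In
$\overline\Omega$ we set
\[
e=Dt\,,\qquad a=\mathrm{Id}+(q-1)\,e\otimes e\,.
\]
In $\Omega_{\delta_0}$ we have $|e|=1$, $a=DA(e)$ and $ae=qe$. We also fix
\[
\sigma\in(\max\{0,sp-q\},1)\,,\qquad\theta=\min\{\sigma,\sigma+q-sp\}\in(0,1)\,.
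\]
For $B=B_r(x)$ the tail is
\[
\cT(u;B)=r^\sigma\int_{\rn\setminus B}\frac{|u(y)|^q}{|y-x|^{n+sp}}\,dy\,.
\]

\subsection{Solutions and interior estimates}\label{sec:sol}
A \emph{solution} to \eqref{main} is a function $u\in W^{1,q_0}_0(\Omega)$, extended by zero,
such that
\[
\int_\Omega A(Du)\cdot D\varphi\dx+\cE(u,\varphi)=\int_\Omega\varphi\,d\mu
\qquad\text{for all }\varphi\in C_c^\infty(\Omega)\,.
\]
If $u$ solves the problem with datum $\mu$, then $\lambda u$ solves it with datum
$\lambda^q\mu$ for $\lambda>0$. For $\mu\in L^\infty(\Omega)$ there is a unique solution in
$W_0^{1,p}(\Omega)$, which we call \emph{regular}. Regular solutions obey the comparison
principle and belong to $C^1(\overline\Omega)$, by \cite[Theorem~1.1]{AC}, or by \cite{Lie}
if $K\equiv0$.

We use the following known facts. There are $R_0,\beta\in(0,1)$, depending on
$\mathtt{data}$, such that they hold for every regular solution $u$ and every ball
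$B=B_r(x)\Subset\Omega$ with $r\le R_0$.

\begin{enumerate}[(F1)]
\item \cite[Theorem~1.1]{CSYZ}:
\[
|Du(x)|^q\lesssim\int_B\frac{d|\mu|(y)}{|x-y|^{n-1}}
+\Big(\fint_B|Du|^{q_0}\,dy\Big)^{q/q_0}+\cT(u-(u)_B;B)\,.
\]
\item \cite[Lemma~4.2]{BS}, \cite[Lemma~4.2]{CSYZ}: let $p\ge2$, and let $v$ solve the
homogeneous equation in $B$ with $v=u$ outside $B$. Then
\[
\fint_B\big(|Du-Dv|^q+r^{-q}|u-v|^q\big)\,dy\lesssim r^{1-n}|\mu|(B)\,.
\]
\item \cite[Lemma~2.7, Theorem~3.5, Corollary~3.6]{CSYZ}, with a covering argument: if
$p\ge2$ and $v\in W^{1,p}_0(\Omega)$ solves the homogeneous equation in $B$, then
\[
\big(\|Dv\|_{L^\infty(B/2)}+r^\beta[Dv]_{C^\beta(B/2)}\big)^q
\lesssim r^{-q}\fint_B|v|^q\,dy+\cT(v;B)\,.
\]
\item \cite[Section~8]{GK}: if $\mu\ge0$, so that $u\geq 0$ in $\rn$, and $4B\Subset\Omega$,
then $\fint_Bu^q\,dy\lesssim\inf_Bu^q$.
\end{enumerate}
Statements given in these sources for smooth data extend to bounded data by approximation.
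For $K\equiv0$ the same facts hold without tails; see \cite{DM,KM,Guide,Tru}. For $p\ge2$,
(F1)--(F3) imply
\begin{align}
\fint_{B/2}|Du|^q\,dy&\lesssim r^{-q}\fint_B|u|^q\,dy+\cT(u;B)+r^{1-n}|\mu|(B)\,,
\label{int1}\\
|Du(x)|^q&\lesssim r^{-q}\fint_B|u|^q\,dy+\cT(u;B)+\int_B\frac{d|\mu|(y)}{|x-y|^{n-1}}\,.
\label{int2}
\end{align}

\begin{lem}\label{lem:lip}
Let $u$ be a regular solution with $|u|\le\lambda t$, and let $S=\sup_\Omega\cG\mu$. Then
$\|Du\|_\infty\lesssim\lambda+S^{1/q}$.
\end{lem}

\begin{proof}
Let $L=\|Du\|_\infty<\infty$. Fix $x\in\Omega$, and let $r=\min\{d(x)/4,R_0\}\approx d(x)$
and $B=B_r(x)$. We test with $u\chi$, where $\chi$ is a standard cutoff function for
$B\subset2B$. For $y\in2B$ we have $|u(y)|\lesssim\lambda r$ and
\[
(u\chi)(y)-(u\chi)(z)=\chi(z)(u(y)-u(z))+u(y)(\chi(y)-\chi(z))\,.
\]
The first term contributes to $\cE(u,u\chi)$ with a good sign. Hence
\[
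-\cE(u,u\chi)\lesssim\lambda L^qr^n\int_{\rn}\min\{|z|,1\}^p|z|^{-n-sp}\,dz
\lesssim\lambda L^qr^n\,,
\]
and so $\fint_B|Du|^p\,dy\lesssim\lambda(L^q+S)$. Outside $B$ we have
$|u(y)-(u)_B|\lesssim\lambda\min\{|y-x|,1\}$, so the tail in (F1) is at most $c\lambda^q$ by
the choice of $\sigma$. Thus $L^q\lesssim S+\lambda^q+(\lambda L^q+\lambda S)^{q/p}$, and
Young's inequality concludes the proof.
\end{proof}

\subsection{Approximation}\label{sec:approx}
Let $\phi_j$ be a standard mollifier supported in $B_{1/(2j)}(0)$, and put
$\mu_j=\phi_j*(\mathbf 1_{\{d>1/j\}}\mu)\in C_c^\infty(\Omega)$. Extend $\cG\mu$ to $\rn$ by
\eqref{defG}. Since $d(y+z)\le2d(y)$ for $d(y)>1/j$ and $|z|\le1/(2j)$,
\begin{equation}\label{approx}
\cG\mu_j\le2\,\phi_j*\cG\mu\,,\qquad\int_\Omega d\,d|\mu_j|\le2\int_\Omega d\,d|\mu|\,.
\end{equation}
Moreover, for compact $C\subset\Omega$,
\begin{equation}\label{Gloc}
\int_C\cG\mu\dx\le c(C)\int_\Omega d\,d|\mu|\,,\qquad
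\sup_{\rn}\cG\mu\le2^n\sup_\Omega\cG\mu\,.
\end{equation}
For the second bound, compare $x\notin\Omega$ with a nearest point of $\overline\Omega$ and
use Fatou's lemma.

\begin{lem}\label{lem:comp}
Let $p>2$, and let $u_j$ be regular solutions that are bounded in $W_0^{1,q}(\Omega)$. Assume
that their data $\mu_j$ have locally bounded mass and converge weakly to $\mu$. Then a
subsequence converges in $L^q(\Omega)\cap W^{1,q}_{\rm loc}(\Omega)$ to a solution with datum
$\mu$.
\end{lem}

\begin{proof}
Cover a compact set by balls $B_i/2$, where the $B_i$ have a small radius $r$ and bounded
overlap. Let $v_{ij}$ be the function in (F2) for $u_j$ and $B_i$. Then
$\sum_i\int_{B_i}|Du_j-Dv_{ij}|^q\dx\le Cr$, with $C$ independent of $j$ and $r$. By (F3),
$\{Dv_{ij}\}_j$ is precompact in $L^q(B_i/2)$. So $\{Du_j\}$ is precompact in $L^q_{\rm loc}$.
Convergence in $L^q(\Omega)$ follows from Rellich's theorem. Both terms in the equation are
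continuous under the stated convergence.
\end{proof}

\section{A weighted identity for $u/d$}\label{sec:id}

For a Lipschitz solution $u\ge0$ we define
\[
w=\frac ut\,,\qquad\zeta=\frac{Du}{w}\,,\qquad F=w^q+|Du|^{q_0}\,,
\]
with $\zeta=e$ where $u=0$. Then $tDw=w(\zeta-e)$ and $A(Du)=w^qA(\zeta)$ almost everywhere.
In $\Omega_{\delta_0}$ we put
\[
R=A(\zeta)-e-a(\zeta-e)\,,\qquad
\Theta=(A(\zeta)-e)\cdot(\zeta-e)\approx(1+|\zeta|)^{q-1}|\zeta-e|^2\,.
\]
The remainder $R$ vanishes to second order at $\zeta=e$, and $|R|\lesssim1+|\zeta|^{q_0}$.
Hence
\begin{equation}\label{RTheta}
|R|\lesssim\Theta\qquad\text{for all values of }\zeta\,.
\end{equation}

\subsection{The weight}
Fix $\bar x\in\partial\Omega$ and $0<r\le\operatorname{diam}\Omega$. Let $a_0=a(\bar x)$, and
define on $\rn$
\[
\vr(x)=\big(r^2+a_0^{-1}(x-\bar x)\cdot(x-\bar x)\big)^{1/2}\approx r+|x-\bar x|\,,\qquad
h=\vr^{-n}\,,\qquad P=th\,.
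\]
No constant below depends on $\bar x$ or $r$. In $\Omega$ we have $t\lesssim\vr\lesssim 1$, and
\begin{equation}\label{DP}
|DP-he|\lesssim\frac t\vr\,h\,,\qquad|DP|\lesssim h\,.
\end{equation}
We also have
\begin{equation}\label{bubble}
-\dv(t^2aDh)=n(n+2)\,r^2t^2\vr^{-n-4}+O(\vr h)\qquad\text{in }\Omega\,.
\end{equation}
This is trivial outside $\Omega_{\delta_0}$, where $\vr\approx1$. In $\Omega_{\delta_0}$,
\[
\dv(t^2aDh)=t^2a_0:D^2h+2qt\,e\cdot Dh+O(\vr h)\,,\qquad
a_0:D^2h=2n\vr^{-n-2}-n(n+2)r^2\vr^{-n-4}\,.
\]
Finally, $Dh=-n\vr^{-n-2}a_0^{-1}(x-\bar x)$ and
$q\,e\cdot a_0^{-1}(x-\bar x)=e(\bar x)\cdot(x-\bar x)+O(\vr^2)=t+O(\vr^2)$. Therefore
$2qt\,e\cdot Dh=-2nt^2\vr^{-n-2}+O(\vr h)$, and \eqref{bubble} follows.

By \eqref{RTheta} and \eqref{DP} we can fix $k\ge1$, depending on $\mathtt{data}$, such that
\begin{equation}\label{defk}
|R\cdot DP|\le\tfrac k2\,h\,\Theta\qquad\text{in }\Omega_{\delta_0}\,.
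\end{equation}

\subsection{The nonlocal term}
Let $c_0>0$ be so small that $\vr(y)\approx\vr(x)$ whenever $|x-y|\le c_0\vr(x)$. For
$\gamma\in\{\sigma,1\}$ and $y\in\Omega$ we have
\begin{equation}\label{kernel}
\int_{\rn}h(x)\,\frac{\min\{|x-y|,\vr(x)\}^\gamma\min\{|x-y|,\vr(y)\}^q}{|x-y|^{n+sp}}\dx
\lesssim\vr(y)^{\gamma+q-sp}h(y)\lesssim\vr(y)^\theta h(y)\,.
\end{equation}
Indeed, on $\{|x-y|\le c_0\vr(y)\}$ we have $h(x)\approx h(y)$, and $\gamma+q-sp>0$. On the
complement $|x-y|\gtrsim\vr(x)+\vr(y)$, and
$\int_{\rn}\vr(x)^{\gamma-n}(\vr(x)+\vr(y))^{-n-sp}\dx\lesssim\vr(y)^{\gamma-n-sp}$.

\begin{lem}\label{lem:N}
Let
\[
\cN=\int_{\rn}\int_{\rn}h(x)\min\{|x-y|,\vr(x)\}\,
\frac{|u(x)-u(y)|^q}{|x-y|^{n+sp}}\,dx\,dy\,.
\]
\begin{enumerate}[(i)]
\item If $\Phi$ is a Lipschitz function on $\rn$ with $|\Phi|\le CP$ and $|D\Phi|\le Ch$,
then $|\Phi(x)-\Phi(y)|\lesssim Ch(x)\min\{|x-y|,\vr(x)\}$ whenever $\vr(x)\le\vr(y)$.
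\item For every $\ve>0$ we have $\cN\le\ve+c(\ve)\int_\Omega\vr^\theta hF\dx$. If $q\ge1$,
one can take $\ve=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use the gradient bound if $|x-y|\le c_0\vr(x)$. Otherwise use
$P(x)+P(y)\lesssim\vr(x)^{1-n}$.

(ii) If $|x-y|\le c_0\vr(x)$, we use $|u(x)-u(y)|\le|x-y|\,I$, where
$I=\int_0^1|Du|(x+\tau(y-x))\,d\tau$. The weight $\vr$ is comparable along the segment. For
$q\ge1$, Jensen's inequality and Fubini's theorem bound this part of $\cN$ by
$c\int_\Omega\vr^{p-sp}h|Du|^q\dx$. For $q<1$ we use $I^q\le\ve+c(\ve)I$ instead. Only a
bounded set of points $x$ contributes, and $\vr^{p-sp}h$ has a bounded integral over it.

If $|x-y|>c_0\vr(x)$, then also $|x-y|\gtrsim\vr(y)$, and
$|u(x)-u(y)|^q\lesssim(w\vr)^q(x)+(w\vr)^q(y)$. The first term contributes at most
$c\int_\Omega\vr^{p-sp}hw^q\dx$. The second is controlled by \eqref{kernel} with $\gamma=1$.
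\end{proof}

\subsection{The identity}
Let $g$ be a function on the range of $w$, let $G'(b)=qb^{q-1}g(b)$, and assume that $g$, $G$
and $b^qg(b)$ are Lipschitz there. The function $\varphi=Pg(w)$ is Lipschitz and vanishes
outside $\Omega$.

\begin{lem}\label{lem:id}
Almost everywhere in $\Omega_{\delta_0}$,
\begin{equation}\label{id}
A(Du)\cdot D\varphi=e\cdot D\big(Pw^qg(w)\big)+\frac{t^2}q\,aDG(w)\cdot Dh+\cB\,,
\qquad\cB=w^q\big[g(w)R\cdot DP+hwg'(w)\Theta\big]\,.
\end{equation}
\end{lem}

\begin{proof}
We have $D\varphi=gDP+hwg'(\zeta-e)$ and $A(Du)=w^q(e+a(\zeta-e)+R)$. Thus
\[
A(Du)\cdot D\varphi-\cB=\big[w^qg\,e\cdot DP+Pw^qg'\,e\cdot Dw\big]
+t\,w^{q-1}g\,aDw\cdot DP\,.
\]
The bracket equals $e\cdot D(Pw^qg)-Pe\cdot DG(w)$. Since $DP=tDh+he$ and $ae=qe$, the last
term equals $\frac{t^2}qaDG(w)\cdot Dh+Pe\cdot DG(w)$.
\end{proof}

The functions $Pw^qg(w)$ and $t^2G(w)$ are Lipschitz and vanish on $\partial\Omega$. So
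\begin{equation}\label{parts}
\int_\Omega\Big(e\cdot D\big(Pw^qg(w)\big)+\frac{t^2}qaDG(w)\cdot Dh\Big)\dx
=-\int_\Omega\Big(Pw^qg(w)\Delta t+\frac1qG(w)\dv(t^2aDh)\Big)\dx\,.
\end{equation}

\begin{prop}\label{prop:basic}
Let $u$ be a regular solution with $\mu\ge0$. For $\Gamma\ge1$ let
$g(b)=\min\{b,\Gamma\}^k$ and $G(0)=0$. Then, for every $\ve>0$,
\[
\frac{n(n+2)}q\int_\Omega G(w)\frac{r^2t^2}{\vr^{n+4}}\dx+\int_{\Omega_{\delta_0}}\cB\dx
\le\Gamma^k\int_\Omega P\,d\mu+\ve+c(\Gamma,\ve)\int_\Omega\vr^\theta hF\dx\,.
\]
If $q\ge1$, one can take $\ve=0$. Moreover,
\begin{equation}\label{Bpos}
\cB\ge\tfrac k2\,g(w)hw^q\Theta\ge0\qquad
\text{a.e. in }\Omega_{\delta_0}\cap\{w\le\Gamma\}\,.
\end{equation}
\end{prop}

\begin{proof}
Where $w<\Gamma$ we have $wg'(w)=kg(w)$, and $\zeta=e$ a.e.\ on $\{w=\Gamma\}$. So
\eqref{Bpos} follows from \eqref{defk}.

We test the equation with $\varphi$, and use \eqref{id}, \eqref{parts} and \eqref{bubble}.
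Since $G(w)\le\Gamma^kw^q$, the term with $\Delta t$ and the error in \eqref{bubble} are at
most $c(\Gamma)\int\vr hF\dx$.

Outside $\Omega_{\delta_0}$ we have $\vr\approx1$. There
\[
A(Du)\cdot D\varphi=gA(Du)\cdot DP+hg'A(Du)\cdot(Du-we)\ge-c(\Gamma)|Du|^q\,,
\]
and the integrand on the left of \eqref{parts} is bounded by $c(\Gamma)F$. If $q<1$, we also
use $|Du|^q\le\ve+c(\ve)F$.

It remains to bound $\cE(u,\varphi)$ from below. Write $\varphi(x)=\Phi(x,u(x))$, where
$\Phi(x,b)=P(x)g(b/t(x))$ in $\Omega$ and $\Phi=0$ outside. This function is nondecreasing in
$b\ge0$. Therefore the integrand of $\cE(u,\varphi)$ is at least
\[
-|u(x)-u(y)|^q\,\sup_{b\ge0}|\Phi(x,b)-\Phi(y,b)|\,K(x,y)\,.
\]
For fixed $b$ we have $|\Phi|\le\Gamma^kP$ and
$|D_x\Phi|=|gDP-h\frac btg'(\frac bt)e|\le c(\Gamma)h$. Lemma~\ref{lem:N}(i) and symmetry give
$\cE(u,\varphi)\ge-c(\Gamma)\cN$, and Lemma~\ref{lem:N}(ii) applies.
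\end{proof}

\section{Comparison with $p$-harmonic functions in a half-space}\label{sec:half}

In this section $p>2$ and $n\le p+1$. Thus $q>1$ and $F=w^q(1+|\zeta|^q)$. We put
$H_0=1+2/q$.

\subsection{The half-space bound and the sign of the remainder}

\begin{lem}\label{lem:CY}
Every positive $p$-harmonic function $v$ in $\{x_n>0\}$ satisfies $x_n|Dv|\le H_0v$.
\end{lem}

\begin{proof}
Let $H$ be the supremum of $x_n|Dv|/v$ over all such functions and all points. It is finite
by the Harnack inequality and the interior gradient estimate. By translation, dilation and
$C^{1,\beta}$ compactness, it is attained by some $v$ at $x=e_n$. We may assume $H>1$. Then
$v$ is smooth near $e_n$.

Put $U=\log v$, $f=|DU|$, $\nu=DU/f$ and $\mathsf a=\mathrm{Id}+(q-1)\nu\otimes\nu$. The
equation reads
\begin{equation}\label{logeq}
\mathsf a:D^2U+qf^2=0\,.
\end{equation}
Let $U_{TT}$, $U_{\nu T}$ and $U_{\nu\nu}$ be the blocks of $D^2U$ with respect to
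$\nu^\perp\oplus\mathbb R\nu$. Then $Df=D^2U\,\nu$ and $\partial_\nu\nu=U_{\nu T}/f$.
Differentiating \eqref{logeq} in the direction $\nu$ gives
$\nu\cdot(\mathsf a:D^2DU)=-2qfU_{\nu\nu}-2(q-1)|U_{\nu T}|^2/f$. Hence
\begin{equation}\label{bochner}
\mathsf a:D^2f=\nu\cdot(\mathsf a:D^2DU)+\frac{|U_{TT}|^2+q|U_{\nu T}|^2}f
=-2qfU_{\nu\nu}+\frac{|U_{TT}|^2+(2-q)|U_{\nu T}|^2}f\,.
\end{equation}
The function $x_nf$ has a maximum at $e_n$. There $f=H$, $Df=-He_n$ and
$\mathsf a:D^2f\le2H\,\mathsf ae_n\cdot e_n$. With $\alpha=\nu\cdot e_n$, this and
\eqref{logeq} give
\[
U_{\nu\nu}=-H\alpha\,,\quad|U_{\nu T}|^2=H^2(1-\alpha^2)\,,\quad
\operatorname{tr}U_{TT}=-qH(H-\alpha)\,,\quad
\mathsf ae_n\cdot e_n=1+(q-1)\alpha^2\,.
\]
Insert these values and $|U_{TT}|^2\ge(\operatorname{tr}U_{TT})^2/(n-1)$ into
\eqref{bochner}. After division by $qH$ we get
\[
\frac q{n-1}(H-\alpha)^2\le1+\alpha^2-2H\alpha=(H-\alpha)^2-(H^2-1)\,.
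\]
As $H>1$ and $|\alpha|\le1$, it follows that $q<n-1$ and
$H^2-1\le(1-\frac q{n-1})(H+1)^2$. Thus $H\le2(n-1)/q-1$, which is at most $H_0$ because
$n-1\le q+1$.
\end{proof}

\begin{lem}\label{lem:sign}
There is $H_1=H_1(p)>H_0$ such that $R\cdot e\gtrsim|\zeta-e|^2$ whenever $|e|=1$ and
$|\zeta|\le H_1$.
\end{lem}

\begin{proof}
With $b=\zeta\cdot e$ we have $R\cdot e=|\zeta|^{q-1}b-qb+q-1$. Near $\zeta=e$ this equals
$\frac{q-1}2(q(b-1)^2+|\zeta-be|^2)$ up to terms of third order. By compactness it suffices
to show that $R\cdot e>0$ when $|\zeta|\le H_0$ and $\zeta\ne e$.

If $b\ge0$, then $R\cdot e\ge b^q-qb+q-1\ge0$, and $R\cdot e=0$ only for $\zeta=e$. If $b<0$,
then
\[
R\cdot e=q-1+|b|(q-|\zeta|^{q-1})\ge\min\{q-1,\ 2q+1-H_0^q\}\,.
\]
The function $\psi(q)=\log(2q+1)-q\log(1+2/q)$ vanishes at $q=1$. The trapezoidal rule gives
$\log(1+\frac2q)\le\frac1q+\frac1{q+2}$, so
$\psi'(q)\ge\frac1{q+2}-\frac1{q(2q+1)}>0$ for $q>1$. Hence $H_0^q<2q+1$.
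\end{proof}

\subsection{The exceptional set}

\begin{prop}\label{prop:E}
There is $\delta_1\in(0,\delta_0)$, depending on $\mathtt{data}$, with the following
property. For every regular solution with $\mu\ge0$ there is a measurable set
$E\subset\Omega$ such that:
\begin{enumerate}[(a)]
\item for a.e.\ $x\in\Omega_{\delta_1}\setminus E$ we have $|\zeta(x)|\le H_1$ and
$w(x)^q\lesssim\fint_{B_{d(x)/2}(x)}w^q\,dy$;
\item $\int_EhF\dx\lesssim\int_\Omega P\,d\mu+\int_\Omega\vr^\theta hF\dx$ for all $\bar x$
and $r$;
\item $\int_{E\cap\Omega_\delta}F\dx\lesssim\int_\Omega t\,d\mu
+\delta^{\theta/2}\int_\Omega F\dx$ for all $\delta\le\delta_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\mu\not\equiv0$, so that $u>0$ in $\Omega$ by (F4). Fix $H_0<H_3<H_2<H_1$.

\emph{Step 1: geometry.} Let $B_*=B_{1/8}(e_n)$ and $D_N=B_N((N+1/N)e_n)$ for $N\ge2$. The
balls $D_N$ contain $2B_*$ and exhaust the half-space. By Lemma~\ref{lem:CY} and
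compactness, we can fix $N$ such that every positive $p$-harmonic function $v$ in $D_N$
satisfies $z_n|Dv|\le H_3v$ on $\overline B_*$.

Let $x\in\Omega_{\delta_1}$ and $\ell=d(x)$. Choose coordinates in which the boundary point
nearest to $x$ is the origin and $x=\ell e_n$. Put $B=\ell B_*$ and $D=\ell D_N$. If
$\delta_1$ is small, then $D\Subset\Omega$, $d\approx\ell$ on $D$, and $N\ell\le R_0$. Define
\[
W^q=\fint_Bw^q\,dy\,,\qquad m=\ell^{1-n}\mu(D)+\cT(u;B)\,.
\]
Applying (F4) along chains of balls, we obtain
\begin{equation}\label{chain}
\fint_Du^q\,dy\lesssim(\ell W)^q\lesssim\inf_Bu^q\,.
\end{equation}
Let $v$ solve the homogeneous equation in $D$ with $v=u$ outside $D$. Then $0\le v\le u$, and
by (F2)
\begin{equation}\label{dev}
\fint_DY^q\,dy\lesssim m\,,\qquad\text{where }\ Y=|Du-Dv|+|u-v|/t\,.
\end{equation}

\emph{Step 2: small $m$.} We claim that there are $\ve_0$ and $\delta_1$, depending on
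$\mathtt{data}$, such that $m\le\ve_0W^q$ implies
\begin{equation}\label{good}
t|Dv|\le H_2v\qquad\text{and}\qquad v/t\approx W\qquad\text{in }B\,.
\end{equation}
Consider any sequence of configurations with $\ell\to0$ and $m/W^q\to0$, and rescale:
$\tilde v(z)=v(\ell z)/(\ell W)$. By \eqref{chain} and (F3), these functions are bounded in
$L^q(D_N)$ and in $C^{1,\beta}_{\rm loc}(D_N)$. A subsequence converges in $C^1_{\rm loc}$ to
some $v_\infty\ge0$.

In the rescaled equation the nonlocal term carries the factor $\ell^{p-sp}$. For a fixed test
function, the interactions within $D_N$ are therefore $O(\ell^{p-sp})$. Those with the
complement of $D_N$ are $O(\ell^{p-sp}+\ell^{1-\sigma}m/W^q)$. Hence $v_\infty$ is
$p$-harmonic in $D_N$. By \eqref{chain}, \eqref{dev} and the Harnack inequality,
$v_\infty\approx1$ on $\overline B_*$ and $v_\infty>0$ in $D_N$. Since
$t(\ell z)/\ell\to z_n$ uniformly on $B_*$, the choice of $N$ shows that \eqref{good} holds
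eventually along the subsequence. The claim follows by contradiction.

\emph{Step 3: one ball.} Suppose $m\le\ve_0W^q$, and let $E_B=B\cap\{Y>\ve_1W\}$. For a small
$\ve_1$ depending on $\mathtt{data}$, \eqref{good} gives $|\zeta|\le H_1$ and $w\approx W$ on
$B\setminus E_B$. On $E_B$ we have $F\lesssim W^q+Y^q\lesssim Y^q$. So, by \eqref{dev},
\begin{equation}\label{EB}
\int_{E_B}F\,dy\lesssim\ell^nm=\ell\,\mu(D)+\ell^n\cT(u;B)\,.
\end{equation}
If $m>\ve_0W^q$, we let $E_B=B$. Then \eqref{int1} on $2B$ and \eqref{chain} give
$\fint_BF\,dy\lesssim W^q+m\lesssim m$, so \eqref{EB} holds again.

\emph{Step 4: summation.} Cover $\Omega_{\delta_1}$ by such balls $B_i$, with the $B_i/5$
disjoint, and let $E=\bigcup_iE_{B_i}$. The corresponding balls $D_i$ have bounded overlap.
Property (a) holds because $B_i\subset B_{d(y)/2}(y)$ for $y\in B_i$.

On each $D_i$ the function $h$ is comparable to a constant. So \eqref{EB} gives
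\[
\int_EhF\dx\lesssim\int_\Omega P\,d\mu
+\int_\Omega\int_{\{|y-x|\ge d(x)/20\}}h(x)\,\frac{d(x)^\sigma u(y)^q}{|x-y|^{n+sp}}\,dy\dx\,.
\]
In the last integral $d(x)\lesssim\min\{|x-y|,\vr(x)\}$ and
$u(y)\lesssim w(y)\min\{|x-y|,\vr(y)\}$. Now (b) follows from \eqref{kernel} with
$\gamma=\sigma$.

For (c) we replace $h$ by $1$ and sum only over the balls that meet $\Omega_\delta$. Then
$d(x)^\sigma\lesssim\delta^{\theta/2}|x-y|^{\sigma-\theta/2}$ and
$u(y)\lesssim w(y)|x-y|$. The resulting kernel $|x-y|^{\sigma-\theta/2+q-sp-n}$ is integrable
over $\Omega$.
\end{proof}

We shall also use a Hardy-type inequality. If $\chi\ge0$ is Lipschitz on $\overline\Omega$
and vanishes in $\Omega\setminus\Omega_{\delta_1}$, then
\begin{equation}\label{hardy}
\int_\Omega\chi F\dx\lesssim\int_{\Omega\setminus E}\chi w^q|\zeta-e|^2\dx
+\int_E\chi F\dx+\int_\Omega tw^q(\chi+|D\chi|)\dx\,.
\end{equation}
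To see this, multiply the identity
\begin{equation}\label{null}
e\cdot D(tw^q)=w^q\big(1+q(\zeta-e)\cdot e\big)\qquad\text{in }\Omega_{\delta_0}
\end{equation}
by $\chi$ and integrate by parts. Outside $E$ use
$q|\zeta-e|\le\frac12+\frac{q^2}2|\zeta-e|^2$ and $F\lesssim w^q$. On $E$ use
$w^q|\zeta-e|\lesssim F$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The Lipschitz estimate}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Let $S=\sup_\Omega\cG\mu$, and assume first that $\mu$ is bounded. By comparison, $|u|$ is
dominated by the regular solution with datum $|\mu|$. In view of Lemma~\ref{lem:lip}, it is
enough to prove $\sup w^q\lesssim S$ when $\mu\ge0$. We normalize $\sup w=1$ and have to show
$S\gtrsim1$. We may assume $S\le1$, and then $|Du|\lesssim1$ by Lemma~\ref{lem:lip}.

Choose $x_0$ with $w(x_0)\ge1/2$. Let $r=d(x_0)$, and let $\bar x$ be a boundary point nearest
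to $x_0$. Since $t|Dw|\lesssim1$, we have $w\ge1/4$ on a ball about $x_0$ of radius
comparable to $r$. We apply Proposition~\ref{prop:basic} with $\Gamma=1$. Then $\cB\ge0$ in
all of $\Omega_{\delta_0}$, and $\int P\,d\mu\approx\cP\mu(x_0)\lesssim S$. Thus
\[
1\lesssim S+\ve+c(\ve)\int_\Omega\vr^\theta hF\dx\,.
\]
Testing the equation with $u$ gives $\int|Du|^p\dx\le\int t\,d\mu\lesssim S$. By the
inequalities of Hardy and H\"older, $\int F\dx\lesssim S^{q/p}$. Since $F\lesssim1$, we get
for $\tau\in(0,1)$
\[
\int_\Omega\vr^\theta hF\dx\lesssim\tau^\theta+\tau^{-n}S^{q/p}\,.
\]
Choosing $\ve$ and then $\tau$ small gives $S\gtrsim1$.

For general $\mu$, let $u_j$ be the regular solutions with the data $\mu_j$ of
Section~\ref{sec:approx}. By \eqref{approx} and \eqref{Gloc},
$\|Du_j\|_\infty^q\lesssim S$. A subsequence converges uniformly to a Lipschitz function $u$.
Test the equation for $u_j$ with $\chi(u_j-u)$, where $0\le\chi\in C_c^\infty(\Omega)$. The
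nonlocal term tends to zero by dominated convergence, and we obtain
\[
\int_\Omega\chi\,(A(Du_j)-A(Du))\cdot(Du_j-Du)\dx\to0\,.
\]
So $Du_j\to Du$ in measure, and $u$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
Normalize $\lambda=1$ and let the constants depend on $\kappa$. Then $w\approx1$ and
$F\lesssim1$. Given $x_0\in\Omega$, choose $r$ and $\bar x$ as above, and take
$g(b)=b^{-k}$. The function $\varphi=Pg(w)\approx P$ is an admissible test function: use
$(\varphi-\ve)_+$, which is Lipschitz with compact support, and let $\ve\to0$.

By \eqref{defk}, $\cB\le0$ in $\Omega_{\delta_0}$. Outside $\Omega_{\delta_0}$ the
left-hand side of \eqref{id} and the integrand on the left of \eqref{parts} are bounded. The
right-hand side of \eqref{parts} is bounded, by \eqref{bubble} and
$\int_\Omega(r^2t^2\vr^{-n-4}+\vr h)\dx\lesssim1$. Since $|D\varphi|\lesssim h$,
Lemma~\ref{lem:N} gives $|\cE(u,\varphi)|\lesssim\cN\lesssim1$. Hence
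$\cP\mu(x_0)\approx\int\varphi\,d\mu\lesssim1$.
\end{proof}

\subsection{The pointwise estimate}
From now on $p>2$ and $n\le p+1$. In the next three lemmas $u$ is a regular solution with
$\mu\ge0$, $E$ is the set from Proposition~\ref{prop:E}, and
\[
M=\int_\Omega t\,d\mu\,,\qquad T=\int_\Omega u^q\dx\,,\qquad\|F\|_1=\int_\Omega F\dx\,.
\]

\begin{lem}\label{lem:glob}
We have $\|F\|_1\lesssim M+T$.
\end{lem}

\begin{proof}
Let $\delta\le\delta_1$. By \eqref{null}, $A(Du)\cdot e=e\cdot D(tw^q)+w^qR\cdot e$ in
$\Omega_{\delta_0}$. Also $|e\cdot D(tw^q)|\lesssim F$ in $\Omega$, and
$\int_\Omega e\cdot D(tw^q)\dx=-\int_\Omega tw^q\Delta t\dx$. Testing the equation with $t$
therefore gives
\[
\int_{\Omega_\delta}w^qR\cdot e\dx\le M+|\cE(u,t)|+c\int_\Omega tw^q\dx
+c\int_{\Omega\setminus\Omega_\delta}F\dx\,.
\]
Splitting $\cE$ at $|x-y|=\delta$, we find
$|\cE(u,t)|\lesssim\delta^{p-sp}\|F\|_1+c(\delta)T$. Next,
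$\int tw^q\dx\lesssim\delta\|F\|_1+c(\delta)T$. By \eqref{int1},
$\int_{\Omega\setminus\Omega_{\delta/2}}F\dx\le c(\delta)(M+T)$. On $E$ we have
$w^q|R|\lesssim F$. Lemma~\ref{lem:sign} and Proposition~\ref{prop:E}(a),(c) now yield
\[
\int_{\Omega_\delta\setminus E}w^q|\zeta-e|^2\dx+\int_{\Omega_\delta\cap E}F\dx
\lesssim\delta^{\theta/2}\|F\|_1+c(\delta)(M+T)\,.
\]
Apply \eqref{hardy} with a cutoff function equal to $1$ on $\Omega_{\delta/2}$ and to $0$
outside $\Omega_\delta$. We obtain $\|F\|_1\lesssim\delta^{\theta/2}\|F\|_1+c(\delta)(M+T)$.
Since $\|F\|_1<\infty$, a small $\delta$ gives the claim.
\end{proof}

\begin{lem}\label{lem:loc}
For all $\bar x\in\partial\Omega$ and $r_0>0$,
\[
r_0^{-n}\int_{\Omega\cap B_{r_0}(\bar x)}F\dx
\lesssim\int_\Omega\frac{d(y)}{(r_0+|y-\bar x|)^n}\,d\mu(y)+\|F\|_1\,.
\]
\end{lem}

\begin{proof}
All balls $B_\rho$ are centred at $\bar x$. The function
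$\rho\mapsto\rho^{-n}\int_{\Omega\cap B_\rho}F\dx$ attains its maximum over $[r_0,\infty)$ at
some $r$. The right-hand side of the claim is nonincreasing in $r_0$, so it suffices to prove
the claim for $r_0=r$. It is trivial if $r\ge\delta_1/2$, so let $r<\delta_1/2$. By
homogeneity we may assume that
\begin{equation}\label{norm}
\int_{\Omega\cap B_r}F\dx=r^n\,,\qquad
\int_{\Omega\cap B_\rho}F\dx\le\rho^n\quad\text{for all }\rho\ge r\,.
\end{equation}
We use the weight associated with $\bar x$ and $r$, and put
$\cR=\int P\,d\mu+\int\vr^\theta hF\dx$. A dyadic decomposition and \eqref{norm} give
\begin{equation}\label{Rbound}
\cR\lesssim\int_\Omega P\,d\mu+\tau^\theta+\tau^{-n}\|F\|_1\qquad
\text{for all }\tau\in(0,1)\,.
\end{equation}
It is therefore enough to show that $\cR\gtrsim1$.

\emph{Step 1: the sign of $\cB$.} For $|\zeta|\le H_1$ we have $|R|\lesssim|\zeta-e|^2$. By
\eqref{DP} and Lemma~\ref{lem:sign} there is $\gamma>0$, depending on $\mathtt{data}$, such
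that
\begin{equation}\label{nearb}
R\cdot DP\gtrsim h|\zeta-e|^2\qquad
\text{a.e. in }(\Omega_{\delta_1}\setminus E)\cap\{t\le\gamma\vr\}\,.
\end{equation}
If $x\in\Omega_{\delta_1}\setminus E$ and $t(x)>\gamma\vr(x)$, then
Proposition~\ref{prop:E}(a) and \eqref{norm} give $w(x)^q\lesssim\gamma^{-n}$. We fix
$\Gamma\ge1$, depending on $\mathtt{data}$, such that $w<\Gamma$ at almost all these points,
and take $g(b)=\min\{b,\Gamma\}^k$.

Where $w\le\Gamma$ we use \eqref{Bpos}. Where $w>\Gamma$ we have $g'(w)=0$, and \eqref{nearb}
applies. In both cases
\[
\cB\gtrsim g(w)\,h\,w^q|\zeta-e|^2\qquad\text{a.e. in }\Omega_{\delta_1}\setminus E\,.
\]
In the rest of $\Omega_{\delta_0}$ we have $\cB\ge-chF$, and $\vr\approx1$ outside
$\Omega_{\delta_1}$. Propositions~\ref{prop:basic} and~\ref{prop:E}(b) thus give
\begin{equation}\label{key}
\int_\Omega G(w)\frac{r^2t^2}{\vr^{n+4}}\dx
+\int_{\Omega_{\delta_1}\setminus E}g(w)\,h\,w^q|\zeta-e|^2\dx+\int_EhF\dx\lesssim\cR\,.
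\end{equation}

\emph{Step 2: conclusion.} On $B_{2r}$ we have $\vr\approx r$, and
$\Omega\cap B_{2r}\subset\Omega_{\delta_1}$. Let $\eta\in(0,1)$. Where $w\ge\eta$ we have
$g(w)\ge\eta^k$ and $G(w)\gtrsim\eta^kw^q$. Where $w<\eta$ we use that $\zeta$ is bounded
outside $E$. Hence \eqref{key} implies
\[
Z:=r^{-n}\int_{(\Omega\cap B_{2r})\setminus E}w^q\Big(|\zeta-e|^2+\frac{t^2}{r^2}\Big)\dx
\lesssim\eta^q+\eta^{-k}\cR\,.
\]
Apply \eqref{hardy} with a cutoff function for $B_r\subset B_{2r}$, and use
$t/r\le\ve+t^2/(\ve r^2)$ outside $E$. By \eqref{norm} and \eqref{key}, for $\ve\in(0,1)$,
\[
1\lesssim\ve+\ve^{-1}Z+\cR\lesssim\ve+\ve^{-1}\big(\eta^q+\eta^{-k}\cR\big)\,.
\]
Choosing $\ve$ and then $\eta$ small gives $\cR\gtrsim1$.
\end{proof}

Let now $u'$ be a regular solution whose datum $\mu'$ satisfies $|\mu'|\le\mu$, so that
$|u'|\le u$. Fix $x\in\Omega$ and let $B=B_r(x)$ with $r=\min\{d(x)/2,R_0\}\approx d(x)$. For
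$\rho\ge r$, the ball $B_\rho(x)$ lies in a ball of comparable radius about a nearest
boundary point. Lemma~\ref{lem:loc} gives
\[
\rho^{-n}\int_{B_\rho(x)}u^q\,dy\lesssim\min\{\rho,1\}^q\big(\cP\mu(x)+\|F\|_1\big)\,.
\]
Summing over dyadic radii and using $\sigma>\max\{0,sp-q\}$, we see that
$r^{-q}\fint_Bu^q\,dy+\cT(u;B)\lesssim\cP\mu(x)+\|F\|_1$. By \eqref{int2} and \eqref{split},
\begin{equation}\label{almost}
|Du'(x)|^q\lesssim\cG\mu(x)+\|F\|_1\qquad\text{for all }x\in\Omega\,.
\end{equation}

\begin{lem}\label{lem:final}
We have $\|F\|_1\lesssim M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:glob} it suffices to show $T\lesssim M$. If this fails, there are regular
solutions $u_j$ with data $\mu_j\ge0$, $T_j=1$ and $M_j\to0$. We allow the kernels $K_j$ to
vary as well, so that the constant depends on $\mathtt{data}$ only, and assume that
$|x-y|^{n+sp}K_j$ converges weakly-$*$ in $L^\infty$. By Lemma~\ref{lem:glob},
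$\|F_j\|_1\lesssim1$. The proof of Lemma~\ref{lem:comp} applies unchanged. It gives a limit
$u\ge0$ in $W_0^{1,q}(\Omega)$ with $\int u^q\dx=1$, which solves the homogeneous equation
with the limit kernel.

By \eqref{Gloc}, $\cG\mu_j\to0$ in $L^1_{\rm loc}(\Omega)$. So \eqref{almost} shows that
$|Du|\lesssim1$. Thus $u$ is Lipschitz and vanishes on $\partial\Omega$. Testing with
$(u-\ve)_+$ gives $u\le\ve$ for every $\ve>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\mu$ be bounded, and let $\bar u$ be the regular solution with datum $|\mu|$. Apply
\eqref{almost} and Lemma~\ref{lem:final} to $\bar u$, with $u'=u$. Together with
\eqref{split}, they give \eqref{point} at every point.

Next, sum \eqref{int1} over a Whitney covering of $\Omega$. We use $|u|\le\bar u$ and
estimate the tails as in Step~4 of Proposition~\ref{prop:E}, with $h$ replaced by $1$. This
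gives
\[
\int_\Omega|Du|^q\dx\lesssim\int_\Omega(\bar u/t)^q\dx+\int_\Omega d\,d|\mu|\,,
\]
and \eqref{L1} follows from Lemma~\ref{lem:final}.

For general $\mu$, let $u_j$ be the regular solutions with the data $\mu_j$ of
Section~\ref{sec:approx}. They are bounded in $W^{1,q}_0(\Omega)$ by \eqref{L1} and
\eqref{approx}. By Lemma~\ref{lem:comp}, a subsequence converges to a solution $u$, with
$Du_j\to Du$ almost everywhere. Since $\cG\mu$ is locally integrable, \eqref{approx} gives
$\limsup_j\cG\mu_j\le2\cG\mu$ almost everywhere. Both estimates pass to the limit.
\end{proof}

\begin{rem}\label{rem:sing}
Estimate \eqref{point} fails for $p<2$ in every dimension. Let $K\equiv0$,
$\Omega=\{1<|x|<3\}$ and $\mu=\delta^{-1}\mathbf 1_{\{3-2\delta<|x|<3-\delta\}}$. The solution
is radial. Let $b_1$ and $b_2$ be the constant values of $|x|^{n-1}|Du|^q$ inside and outside
the layer. Then $b_1+b_2\approx1$. Computing $\max u$ from both sides gives
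$b_1^{1/q}\approx\delta$ for small $\delta$. On $\{|x|=2\}$ we therefore have
$|Du|^{p-1}\approx\delta^{p-1}$, whereas $\cG\mu\approx\delta$.
\end{rem}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor1}]
If $\cP\mu$ is bounded, then so is $\cG\mu$ by \eqref{split}, and Theorem~\ref{thm2}(i)
applies. Conversely, let $u$ be a Lipschitz solution and $\mu\neq0$. Then $u$ is a positive
supersolution, so $u/d$ is bounded from below by Hopf's lemma. Theorem~\ref{thm2}(ii)
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Fix $y\in\Omega$. The set where the kernel of $\cG$ exceeds $\lambda$ lies in $B_\rho(y)$,
where $\rho=\min\{\lambda^{-1/(n-1)},(d(y)/\lambda)^{1/n}\}$. Its measure with respect to
$d\,dx$ is at most $c\rho^n(d(y)+\rho)\lesssim(d(y)/\lambda)^{(n+1)/n}$. So the kernel has
norm at most $c\,d(y)$ in $L^{(n+1)/n,\infty}(\Omega,d\,dx)$. This space is normable, and the
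claim follows from \eqref{point} and Minkowski's inequality.
\end{proof}

\end{document}
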